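\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cm}{\mathsf{C}}
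\newcommand{\sD}{\mathsf{D}}
\newcommand{\wl}{\mathsf{P}}
\newcommand{\rl}{\mathsf{Q}}
\newcommand{\weyl}{\mathsf{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tC}{\widetilde{\mathsf{C}}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\hd}{\mathbin{\nabla}}

\title[$\de$-invariants of box modules]{The $\de$-invariants of box modules and the
$t$-quantized Cartan matrix of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The invariant $\de(M,N)$ measures how far two simple modules over a quiver Hecke algebra
are from commuting. For Kirillov--Reshetikhin modules of \emph{finite type}, Oh expressed it
through the inverse of the $t$-quantized Cartan matrix. Outside finite type his formula was
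known in three special cases. We prove it for \emph{every symmetrizable Kac--Moody type}.
More generally, we determine $\de$ for any two box modules attached to an \emph{arbitrary}
reduced sequence. The answer is read from the contravariant form between two Demazure modules,
and it can be computed by a local rule.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The invariant $\de$ and box modules}
Let $\g$ be a symmetrizable Kac--Moody algebra with Cartan matrix $\cm=(c_{i,j})_{i,j\in I}$,
and let $R$ be a quiver Hecke algebra of type $\g$ (\cite{KL09,KL11,R08}).
Let $M$ and $N$ be simple $R$-modules, one of which is real and has an affinization.
Then there is a distinguished homomorphism $M\circ N\to N\circ M$, the \emph{$R$-matrix},
whose degree is denoted by $\La(M,N)$ (\cite{KKKO18,KP18,KKOP21}). The integer
\[
\de(M,N)=\tfrac12\bigl(\La(M,N)+\La(N,M)\bigr)
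\]
is non-negative, and it vanishes exactly when $M\circ N$ is simple. It corresponds to the
order of poles of the normalized $R$-matrices of quantum affine algebras.

Let $\bi=(i_1,i_2,\ldots)$ be a reduced sequence and set $w_k=s_{i_1}\cdots s_{i_k}$.
For a dominant weight $\la$ and $a\le b$, we have the determinantial module
\[
\sM_\la(a,b]:=\sM(w_b\la,w_a\la).
\]
When $\la$ is a fundamental weight, these are the \emph{box modules} of $\bi$.
They include the cuspidal modules, and the non-trivial ones give cluster variables of the
unipotent quantum coordinate algebra. Two of them commute if the intervals are nested.
If the intervals are not nested, one of the two degrees $\La$ is a pairing of weights
(see \cite{Oh26} and the references there). The problem is to find the other degree,
or equivalently $\de$.

\subsection{The $t$-quantized Cartan matrix and previous works}
The $t$-quantized Cartan matrix $\cm(t)$ is obtained from $\cm$ by replacing each diagonal
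entry with $t+t^{-1}$. Let $\sD=\mathrm{diag}(d_i)$ be the symmetrizer, and write
\[
\tC(t):=\sD\,\cm(t)^{-1},\qquad \tC_{i,j}(t)=\sum_{u\ge1}\tc_{i,j}(u)\,t^u .
\]
In finite type, the numbers $\tc_{i,j}(u)$ are matrix coefficients of powers of a Coxeter
element. This is due to Hernandez--Leclerc \cite{HL15} in the simply-laced case and to
Kashiwara--Oh \cite{KO23} in general. In the simply-laced case, these numbers give the
denominators of the $R$-matrices between fundamental modules of the quantum affine algebra
(\cite{Fuj22}). In every finite type, they give $\de$ between the cuspidal modules of a
sequence adapted to a Dynkin quiver (\cite{KO24}).

The box modules of an adapted sequence are called the \emph{quiver Hecke
Kirillov--Reshetikhin $($KR$)$ modules}. Recently, Oh \cite{Oh26} proved that $\de$ between
two KR modules of finite type is a sum of consecutive coefficients of $\tC(t)$.
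His proof uses quantum affine algebras in types $ADE$, and a folding formula in the remaining
types. For an arbitrary symmetrizable $\cm$, he showed that the same expression is correct in
three situations:
\begin{enumerate}[\rm(a)]
\item a box and an adjacent singleton box,
\item the two boxes exchanged by a $T$-system,
\item two commuting boxes.
\end{enumerate}
In these situations the value of $\de$ is $d_i$ or $0$. The general case remained open.
For non-adapted sequences, the folding formula of \cite{Oh26} reduces the computation of $\de$
to simply-laced types, but it does not give the value.

\subsection{Main results}
The results of this paper are the following. They hold for every symmetrizable $\cm$,
every base field, and every choice of the parameters of $R$.
\begin{enumerate}
\item[\rm(\textbf{A})] We compute $\La$ and $\de$ between any two box modules of any reduced
sequence, in terms of an invariant $\Theta$ of a pair of Demazure modules.
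\item[\rm(\textbf{B})] We give a local rule which computes $\Theta$.
\item[\rm(\textbf{C})] We prove the formula of \cite{Oh26} for KR modules in all types.
\end{enumerate}

\smallskip\noindent
(\textbf{A}) Let $V(\mu)$ be the irreducible $\g$-module with highest weight vector $u_\mu$.
For a sequence $\ba=(a_1,\dots,a_m)$ in $I$, let $V_\ba(\mu)$ be the span of the vectors
$f_{a_1}^{k_1}\cdots f_{a_m}^{k_m}u_\mu$. It is a Demazure module when $\ba$ is reduced.
We define $\Theta_{\la,\mu}(\ba,\bb)$ as the largest value of $(\la,\beta)$ such that the
contravariant form pairs $V_\ba(\mu)$ and $V_\bb(\mu)$ non-trivially in weight $\mu-\beta$.
We write $\bi(a,b]=(i_{a+1},\dots,i_b)$.

\begin{thmx}[Theorem~\ref{thm:box}]\label{thmA}
Let $\la,\mu$ be dominant weights. Assume that $a\le b$ and $a'\le b'$, and that
$a\le a'$ and $b\le b'$. Then
\[
\de\bigl(\sM_\la(a,b],\sM_\mu(a',b']\bigr)
=\Theta_{\la,\mu}\bigl(\bi(a,a'],\bi(b,b']\bigr)
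-\delta(b<a')\,\bigl(\la,\;\mu-w_b^{-1}w_{a'}\mu\bigr).
\]
\end{thmx}

Up to exchanging the two modules, this covers every pair of intervals which is not nested.

\smallskip\noindent
(\textbf{B}) The invariant $\Theta_{\la,\mu}$ is additive in $\mu$, so it suffices to compute
$\Theta_j:=\Theta_{\la,\varpi_j}$. We denote by $\ba j$ the sequence $\ba$ followed by $j$.

\begin{thmx}[Theorem~\ref{thm:rule}]\label{thmB}
The number $\Theta_j(\ba,\bb)$ is zero if $\ba$ or $\bb$ is empty. It does not change when a
letter different from $j$ is appended to $\ba$ or to $\bb$. Moreover,
\[
\Theta_j(\ba j,\bb j)+\Theta_j(\ba,\bb)
=\max\Bigl\{\Theta_j(\ba j,\bb)+\Theta_j(\ba,\bb j),\
(\la,\al_j)-\sum_{l\ne j}c_{l,j}\,\Theta_l(\ba,\bb)\Bigr\}.
\]
\end{thmx}

Thus $\de$ is obtained by filling a rectangular table of size $(a'-a)\times(b'-b)$.

\smallskip\noindent
(\textbf{C}) If one of the two Demazure modules contains the other, then $\Theta$ is a pairing
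of extremal weights, and Theorem~\ref{thmA} becomes a closed formula
(Corollary~\ref{cor:closed}). For KR modules one can always arrange such an inclusion.
Let $\sK^{(i)}_{k,p}$ denote the KR module of color $i$, length $k$ and midpoint $p$
(see \S\,\ref{subsec:height}).

\begin{thmx}[Theorem~\ref{thm:KRt}]\label{thmC}
For every symmetrizable Cartan matrix, we have
\[
\de\bigl(\sK^{(i)}_{k,p},\sK^{(j)}_{\ell,s}\bigr)
=\sum_{r=1}^{\min(k,\ell)}\tc_{i,j}\bigl(|p-s|-k-\ell+2r-1\bigr).
\]
\end{thmx}

The midpoint $p$ is defined by a height function, which exists only on bipartite Dynkin
diagrams. Theorem~\ref{thm:KR} is a version for an arbitrary acyclic orientation of an
arbitrary diagram. In finite type, our argument gives a proof of the theorem of \cite{Oh26}
which uses neither folding nor quantum affine algebras.

\smallskip
To prove Theorem~\ref{thmA}, we show that the degrees of $R$-matrices and the invariant
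$\Theta$ give two solutions of one tropical $T$-system, with the same boundary values.
The idea of treating $\La$ as a tropical quantity comes from \cite{KK19,KKOP24,Cao23},
and it is also used in \cite{Oh26}. On the side of $\Theta$, the $T$-system comes from the
identity of Fomin--Zelevinsky among generalized minors \cite{FZ99}.

\begin{convention}\hfill
\begin{enumerate}[\rm(i)]
\item We set $\delta(\mathtt P)=1$ if the statement $\mathtt P$ holds, and
$\delta(\mathtt P)=0$ otherwise.
\item We write $f\equiv g$ if $f=q^ng$ for some $n\in\Z$.
\item All $R$-modules are graded and finite-dimensional.
\item We set $\tc_{i,j}(u)=0$ for $u\le0$.
\end{enumerate}
\end{convention}

\section{Cartan datum and quiver Hecke algebras}

In this section, we fix the notation and state the known results on $R$-matrices and
determinantial modules which will be used.

\subsection{Cartan datum}
Let $I$ be a finite set and $\cm=(c_{i,j})_{i,j\in I}$ a symmetrizable generalized Cartan
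matrix. We fix a weight lattice $\wl$, linearly independent simple roots $\al_i\in\wl$,
simple coroots $h_i$, and fundamental weights $\varpi_i\in\wl$. Thus
$\ang{h_i,\al_j}=c_{i,j}$ and $\ang{h_i,\varpi_j}=\delta(i=j)$.
We also fix a $\Q$-valued symmetric bilinear form on $\wl$ such that
\[
(\al_i,\la)=d_i\ang{h_i,\la}\qquad\text{with } d_i\in\Z_{>0}.
\]
It is invariant under the Weyl group $\weyl=\ang{s_i\mid i\in I}$.
Let $\wl^+$ be the set of dominant weights, and set $\rl^+=\sum_i\Z_{\ge0}\al_i$.
For any $\mu\in\wl$, the weight $\mu-\sum_j\ang{h_j,\mu}\varpi_j$ is $\weyl$-invariant.
We set
\[
\zeta_j:=\varpi_j+s_j\varpi_j=2\varpi_j-\al_j .
\]
This weight is dominant, since $\ang{h_j,\zeta_j}=0$ and $\ang{h_l,\zeta_j}=-c_{l,j}$
for $l\neq j$.

\subsection{$R$-matrices}
Let $R$ be a quiver Hecke algebra of this Cartan datum over a field. The convolution product
$\circ$ of $R$-modules is exact in each variable. Let $\cK$ be the Grothendieck ring of
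$R$-modules, on which $q$ acts by the grading shift. It is the $\Z[q^{\pm1}]$-form of the
unipotent quantum coordinate algebra $A_q(\n)$ (\cite{KL09,KL11,R08}). In particular, $\cK$
has no zero divisors.

A simple module $M$ is \emph{real} if $M\circ M$ is simple. It is \emph{affreal} if moreover it
admits an affinization in the sense of \cite{KP18}. We count the unit module $\mathbf 1$ among
the affreal modules. We use this notion only through the next proposition. For symmetric
quiver Hecke algebras, it goes back to \cite[\S\,3, \S\,4]{KKKO18}.

\begin{proposition}[{\cite{KP18}, \cite[\S\,3]{KKOP21}}]\label{prop:R}
Let $M$ be an affreal simple module and $N$ a simple module.
\begin{enumerate}[\rm(i)]
\item Up to a scalar, there is a unique non-zero homomorphism $M\circ N\to N\circ M$, and a
unique one in the opposite direction. Their degrees are denoted by $\La(M,N)$ and $\La(N,M)$.
The heads $M\hd N$ of $M\circ N$ and $N\hd M$ of $N\circ M$ are simple, and the socle of
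$M\circ N$ is $N\hd M$ up to a grading shift.
\item The number $\de(M,N)$ is a non-negative integer. It is zero if and only if $M\circ N$ is
simple. In that case $[M][N]=q^{-\La(M,N)}[N][M]$.
\item For every simple subquotient $S$ of $M\circ N$, we have
\[
\La(M,S)\le\La(M,N)\quad\text{and}\quad\La(S,M)\le\La(N,M).
\]
The first is an equality for $S=M\hd N$, and the second is an equality for $S=N\hd M$.
\item If $\de(M,N)>0$, then $\de(M,S)<\de(M,N)$ for every simple subquotient $S$ of $M\circ N$.
\end{enumerate}
\end{proposition}

\subsection{Determinantial modules}
A finite or infinite sequence $\bi=(i_1,i_2,\dots)$ in $I$ is \emph{reduced} if
$w_k:=s_{i_1}\cdots s_{i_k}$ has length $k$ for all $k$. Fix such a sequence.
For $\la\in\wl^+$ and $0\le a\le b$, let
\[
D_\la(a,b]:=D(w_b\la,w_a\la)\in\cK
\]
be the unipotent quantum minor (\cite[\S\,9]{KKKO18}). It depends only on the two weights
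$w_b\la$ and $w_a\la$, and it equals $1$ when they coincide. We abbreviate $D_{\varpi_j}$
to $D_j$.

In the following proposition, (i) is in \cite[\S\,4]{KKOP18} and \cite[\S\,3]{KKOP21}.
For the identities (ii)--(iv), see \cite{BZ05,GLS13} and \cite[\S\,9]{KKKO18}.

\begin{proposition}\label{prop:D}
Let $\la,\mu\in\wl^+$.
\begin{enumerate}[\rm(i)]
\item The minor $D_\la(a,b]$ is the class of an affreal simple module, the determinantial
module $\sM_\la(a,b]=\sM(w_b\la,w_a\la)$.
\item We have $D_\la(a,b]\,D_\mu(a,b]\equiv D_{\la+\mu}(a,b]$.
\item If $a\le a'\le b'\le b$, then
\[
D_\la(a,b]\,D_\mu(a',b']
=q^{(w_a\la+w_b\la,\;w_{b'}\mu-w_{a'}\mu)}\,D_\mu(a',b']\,D_\la(a,b].
\]
\item {\rm($T$-system)} If $1\le p<r$ and $i_p=i_r=j$, then there are $m,m'\in\Z$ such that
\[
D_j(p,r]\,D_j(p-1,r-1]
=q^{m}D_j(p-1,r]\,D_j(p,r-1]+q^{m'}D_{\zeta_j}(p-1,r-1].
\]
\end{enumerate}
\end{proposition}

\section{The overlap of two Demazure modules}

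In this section, we define the invariant $\Theta$ and prove the local rule. Only classical
representations of $\g$ appear here.

\subsection{Definition}
Let $\g$ be the Kac--Moody algebra over $\Q$, with Chevalley generators $e_i,f_i$.
A symmetric bilinear form on a weight module is \emph{contravariant} if distinct weight spaces
are orthogonal and $(e_iv,v')=(v,f_iv')$ for all $i$. For $\mu\in\wl^+$, the irreducible
highest weight module $V(\mu)$ has a unique contravariant form with $(u_\mu,u_\mu)=1$, and this
form is non-degenerate. On any highest weight module of highest weight $\mu$, a contravariant
form is a multiple of the pull-back of this form.

For a finite sequence $\ba=(a_1,\dots,a_m)$ in $I$, we set
\[
V_\ba(\mu):=\sum_{k_1,\dots,k_m\ge0}\Q\,f_{a_1}^{k_1}\cdots f_{a_m}^{k_m}u_\mu\ \subset V(\mu).
\]
This space is finite-dimensional. If $\ba$ is a reduced sequence of $w\in\weyl$, it is the
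Demazure module $U(\n^+)\,V(\mu)_{w\mu}$ (see \cite[Chapter VIII]{Kum02}).

\begin{definition}
Let $\la,\mu\in\wl^+$, and let $\ba,\bb$ be finite sequences in $I$. Their \emph{overlap} is
\[
\Theta_{\la,\mu}(\ba,\bb):=\max\Bigl\{(\la,\beta)\Bigm|\beta\in\rl^+,\
\bigl(V_\ba(\mu)_{\mu-\beta},V_\bb(\mu)_{\mu-\beta}\bigr)\ne0\Bigr\}.
\]
\end{definition}

The condition holds for $\beta=0$. Hence the overlap is a non-negative integer.
It is symmetric in $\ba$ and $\bb$.

\begin{lemma}\label{lem:nested}
Let $\ba$ be a reduced sequence of $w\in\weyl$. Then
$\Theta_{\la,\mu}(\ba,\bb)\le(\la,\mu-w\mu)$, and equality holds if
$V_\ba(\mu)\subset V_\bb(\mu)$. In particular, equality holds if $\ba$ is a subsequence
of $\bb$.
\end{lemma}

\begin{proof}
The weights of $V_\ba(\mu)$ lie in $w\mu+\rl^+$. Since $\la$ is dominant, this gives the
inequality. If $V_\ba(\mu)\subset V_\bb(\mu)$, both spaces contain the weight space
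$V(\mu)_{w\mu}$, on which the form is non-degenerate.
\end{proof}

\begin{example}
The overlap cannot be read from the intersection of the two modules. Take $\cm$ of type
$A_2^{(1)}$ with all $d_i=1$, and let
\[
\mu=\varpi_0,\quad\la=\varpi_1+\varpi_2,\quad\ba=(1,2,0),\quad\bb=(2,1,0).
\]
If $\mu-\beta$ is a weight of both modules, then $\beta\le\al_0+\al_1+\al_2$.
For $\beta=\al_0+\al_1+\al_2$, the two weight spaces are spanned by $f_1f_2f_0u_\mu$ and by
$f_2f_1f_0u_\mu$. The Gram matrix of these vectors is
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.
Hence $\Theta_{\la,\mu}(\ba,\bb)=2$, whereas $(\la,\beta)\le1$ for every weight $\mu-\beta$ of
$V_\ba(\mu)\cap V_\bb(\mu)$.
\end{example}

\subsection{The local rule}
Fix $\la\in\wl^+$ and write $\Theta_j=\Theta_{\la,\varpi_j}$.

\begin{theorem}\label{thm:rule}
For all finite sequences $\ba,\bb$ in $I$ and all $j\in I$, the following statements hold.
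\begin{enumerate}[\rm(i)]
\item We have $\Theta_{\la,\mu}(\ba,\bb)=\sum_l\ang{h_l,\mu}\,\Theta_l(\ba,\bb)$.
This number is zero if $\ba$ or $\bb$ is empty.
\item If $l\ne j$, then $\Theta_j(\ba l,\bb)=\Theta_j(\ba,\bb l)=\Theta_j(\ba,\bb)$.
\item We have
\begin{align*}
&\Theta_j(\ba j,\bb j)+\Theta_j(\ba,\bb)\\
&\qquad=\max\Bigl\{\Theta_j(\ba j,\bb)+\Theta_j(\ba,\bb j),\
(\la,\al_j)-\sum_{l\ne j}c_{l,j}\,\Theta_l(\ba,\bb)\Bigr\}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Take indeterminates $x_1,x_2,\dots$, $y_1,y_2,\dots$ and $z$. For $\ba=(a_1,\dots,a_m)$ and
$\bb=(b_1,\dots,b_n)$, we set
\[
X_\ba=\exp(x_1f_{a_1})\cdots\exp(x_mf_{a_m}),\qquad
Y_\bb=\exp(y_1f_{b_1})\cdots\exp(y_nf_{b_n}).
\]
Let $Z$ act on $V(\mu)_{\mu-\beta}$ as multiplication by $z^{(\la,\beta)}$. We define the
polynomial
\[
F_\mu(\ba,\bb):=\bigl(X_\ba u_\mu,\;ZY_\bb u_\mu\bigr),\qquad F_j:=F_{\varpi_j}.
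\]
Up to a non-zero rational factor, its coefficient at
$x_1^{k_1}\cdots x_m^{k_m}y_1^{l_1}\cdots y_n^{l_n}$ is
\[
\bigl(f_{a_1}^{k_1}\cdots f_{a_m}^{k_m}u_\mu,\;f_{b_1}^{l_1}\cdots f_{b_n}^{l_n}u_\mu\bigr)\,
z^{(\la,\beta)},\qquad\text{where }\beta=\textstyle\sum_rl_r\al_{b_r}.
\]
Therefore
\begin{equation}\label{eq:deg}
\Theta_{\la,\mu}(\ba,\bb)=\deg_zF_\mu(\ba,\bb).
\end{equation}

Consider $V(\mu)\otimes V(\mu')$ with the product form, which is contravariant.
The operators $X_\ba$ and $Y_\bb$ act on it as $X_\ba\otimes X_\ba$ and $Y_\bb\otimes Y_\bb$.
Let $\omega$ be a vector of dominant weight $\nu=\mu+\mu'-\ga$ which is killed by all $e_l$.
It generates a highest weight module, on which the form is $(\omega,\omega)$ times the
pull-back of the form of $V(\nu)$. On the weight space of weight $\nu-\beta$, the operator
$Z\otimes Z$ acts by $z^{(\la,\ga)}z^{(\la,\beta)}$. Hence
\begin{equation}\label{eq:hw}
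\bigl((X_\ba\otimes X_\ba)\omega,\;(ZY_\bb\otimes ZY_\bb)\omega\bigr)
=(\omega,\omega)\,z^{(\la,\ga)}F_\nu(\ba,\bb).
\end{equation}

\smallskip\noindent
(i) Taking $\omega=u_\mu\otimes u_{\mu'}$ in \eqref{eq:hw}, we obtain
$F_{\mu+\mu'}=F_\mu F_{\mu'}$. If $\mu$ is $\weyl$-invariant, then $V(\mu)$ is one-dimensional
and $F_\mu=1$. Thus $F_\mu=\prod_lF_l^{\ang{h_l,\mu}}$ for all $\mu\in\wl^+$.
Moreover $F_\mu(\ba,\bb)=1$ if $\ba$ or $\bb$ is empty. Now (i) follows from \eqref{eq:deg}.

\smallskip\noindent
(ii) Since $f_lu_{\varpi_j}=0$ for $l\neq j$, we have
$F_j(\ba l,\bb)=F_j(\ba,\bb l)=F_j(\ba,\bb)$.

\smallskip\noindent
(iii) Set $u=u_{\varpi_j}$, $v=f_ju$, $x=x_{m+1}$ and $y=y_{n+1}$. For
$\eta,\eta'\in V(\varpi_j)$, write $B(\eta,\eta')=(X_\ba\eta,ZY_\bb\eta')$.
Since $f_jv=0$, we have
\begin{align*}
F_j(\ba j,\bb j)&=B(u+xv,u+yv),& F_j(\ba j,\bb)&=B(u+xv,u),\\
F_j(\ba,\bb j)&=B(u,u+yv),& F_j(\ba,\bb)&=B(u,u).
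\end{align*}
By bilinearity,
\begin{align*}
&F_j(\ba j,\bb j)F_j(\ba,\bb)-F_j(\ba j,\bb)F_j(\ba,\bb j)\\
&\qquad=xy\,\bigl(B(u,u)B(v,v)-B(u,v)B(v,u)\bigr).
\end{align*}
The vector $\omega=u\otimes v-v\otimes u$ has weight $\zeta_j$, it is killed by all $e_l$, and
$(\omega,\omega)=2$. For this vector, the left hand side of \eqref{eq:hw} is
$2\bigl(B(u,u)B(v,v)-B(u,v)B(v,u)\bigr)$. We obtain the following form of the identity
\cite[Theorem 1.17]{FZ99}:
\begin{equation}\label{eq:FZ}
F_j(\ba j,\bb j)F_j(\ba,\bb)
=F_j(\ba j,\bb)F_j(\ba,\bb j)
+xy\,z^{(\la,\al_j)}\prod_{l\ne j}F_l(\ba,\bb)^{-c_{l,j}}.
\end{equation}

It remains to exclude a cancellation of the leading terms in \eqref{eq:FZ}.
Call a rational function \emph{subtraction-free} if it is a quotient of two non-zero
polynomials with non-negative coefficients. Such functions are closed under sums, products and
quotients. By induction on $m+n$, the identities in (i), (ii) and \eqref{eq:FZ} show that every
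$F_j(\ba,\bb)$ is subtraction-free. For subtraction-free $f$ and $g$, passing to a common
denominator shows that $\deg_z(f+g)=\max(\deg_zf,\deg_zg)$. Hence (iii) follows by applying
$\deg_z$ to \eqref{eq:FZ}.
\end{proof}

\section{$R$-matrices between box modules}

In this section, we first show that the degrees of $R$-matrices with a fixed affreal module
behave tropically. Then we apply this to the $T$-system and prove Theorem~\ref{thmA}.

\subsection{A tropical property of $\La$}
Let $\cK^+\subset\cK$ be the set of classes of non-zero modules. It is closed under sums,
products and multiplication by $q^{\pm1}$. The next proposition is a variant of the
descriptions of $\La$ by Laurent expansions in \cite{KK19,KKOP24}. We use the powers of a
single module in place of a cluster.

\begin{proposition}\label{prop:trop}
Let $M$ be an affreal simple module. There are maps $n_+,n_-\colon\cK^+\to\Z$ with the
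following properties.
\begin{enumerate}[\rm(i)]
\item We have $n_\pm(qf)=n_\pm(f)$. If $[M]f=q^nf[M]$, then $n_+(f)=n_-(f)=n$.
\item We have $n_\pm(fg)=n_\pm(f)+n_\pm(g)$.
\item We have
\[
n_+(f+g)=\max\{n_+(f),n_+(g)\},\qquad n_-(f+g)=\min\{n_-(f),n_-(g)\}.
\]
\item For a simple module $N$, we have $n_+([N])=\La(N,M)$ and $n_-([N])=-\La(M,N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\cK_n=\{f\in\cK\mid[M]f=q^nf[M]\}$. Then $\cK_m\cK_n\subset\cK_{m+n}$ and $[M]\in\cK_0$.
The operator $f\mapsto[M]f-q^mf[M]$ acts on $\cK_n$ by $f\mapsto(q^n-q^m)f[M]$.
Thus it preserves $\cK_n$, it is zero on $\cK_m$, and it is injective on $\cK_n$ for $n\ne m$.
It follows that the sum $\cK'=\sum_n\cK_n$ is direct. So $\cK'$ is a graded ring without zero
divisors.

Let $f=[N]$ for a non-zero module $N$. By exactness, the composition factors of
$M^{\circ k}\circ N$ are the last terms of the chains
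\begin{equation}\label{eq:chain}
S_0,\ S_1,\ \dots,\ S_k,
\end{equation}
where $S_0$ is a composition factor of $N$ and $S_{r+1}$ is a composition factor of
$M\circ S_r$. By Proposition~\ref{prop:R}\,(iii) and (iv), the integer $\de(M,S_r)$ decreases
strictly until it reaches zero, and then it stays zero. Hence, for large $k$, every
composition factor $S$ of $M^{\circ k}\circ N$ satisfies $\de(M,S)=0$.
By Proposition~\ref{prop:R}\,(ii), we then have
\begin{equation}\label{eq:S}
[S]\in\cK_n\qquad\text{with } n=-\La(M,S)=\La(S,M).
\end{equation}
In particular $[M]^kf\in\cK'$. We define $n_+(f)$ and $n_-(f)$ to be the highest and the lowest
degree of a non-zero homogeneous component of $[M]^kf$. They do not depend on $k$, because
$[M]\in\cK_0$ is not a zero divisor. Property (i) is clear.

\smallskip\noindent
(ii) Choose $k$ large for both $f$ and $g$, and write $[M]^kf=\sum_nf_n$ with $f_n\in\cK_n$.
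Then
\[
[M]^{2k}fg=\sum_n[M]^kf_n\,g=\Bigl(\sum_nq^{nk}f_n\Bigr)\cdot[M]^kg .
\]
This is a product of two elements of $\cK'$, so the extreme degrees add.

\smallskip\noindent
(iii) By \eqref{eq:S}, each homogeneous component of $[M]^kf$ and of $[M]^kg$ is the class of a
module. Hence no component cancels in the sum.

\smallskip\noindent
(iv) Let $N$ be simple. Applying Proposition~\ref{prop:R}\,(iii) along the chain
\eqref{eq:chain}, we get $\La(M,S_k)\le\La(M,N)$ and $\La(S_k,M)\le\La(N,M)$.
So the degree $n$ in \eqref{eq:S} satisfies
\[
-\La(M,N)\le n\le\La(N,M).
\]
The lower bound is attained by the chain in which $S_{r+1}$ is the head of $M\circ S_r$.
The upper bound is attained by the chain in which $S_{r+1}$ is the socle of $M\circ S_r$.
\end{proof}

\subsection{The formula for box modules}
Fix a reduced sequence $\bi$. By Proposition~\ref{prop:D}\,(iii) and
Proposition~\ref{prop:trop}\,(i),\,(iv), we have
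\begin{equation}\label{eq:nested}
\de\bigl(\sM_\la(a,b],\sM_\mu(a',b']\bigr)=0\qquad\text{if } a\le a'\le b'\le b.
\end{equation}

Now fix $\la\in\wl^+$ and $a\le b$. For $\mu\in\wl^+$, we set
\begin{align*}
\varphi_\mu(p,r)&:=2(\la,\mu)+(w_a\la-w_b\la,\;w_r\mu)-(w_a\la+w_b\la,\;w_p\mu),\\
\rho_\mu(p)&:=\delta(b<p)\,\bigl((\la,\mu)-(w_b\la,w_p\mu)\bigr).
\end{align*}
Both functions are additive in $\mu$, and they vanish when $\mu$ is $\weyl$-invariant.
We write $\varphi_j$ and $\rho_j$ when $\mu=\varpi_j$.
Note that $\rho_\mu(p)=(\la,\mu)-(w_b\la,w_p\mu)$ holds also for $p=b$.

\begin{theorem}\label{thm:box}
Assume that $a\le a'$, $b\le b'$ and $a'\le b'$. Set
\[
M=\sM_\la(a,b],\qquad N=\sM_\mu(a',b'],\qquad
\Theta=\Theta_{\la,\mu}\bigl(\bi(a,a'],\bi(b,b']\bigr).
\]
Then we have
\[
\La(M,N)=2\Theta-\varphi_\mu(a',b'),\qquad
\La(N,M)=\varphi_\mu(a',b')-2\rho_\mu(a').
\]
In particular, $\de(M,N)=\Theta-\rho_\mu(a')$.
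\end{theorem}

\begin{proof}
Let $\Omega$ be the set of pairs of integers $(p,r)$ such that $a\le p\le r$ and
$b\le r\le b'$. Let $n_\pm$ be the maps attached to $M$ by Proposition~\ref{prop:trop}.
For $(p,r)\in\Omega$ and $\mu\in\wl^+$, we define numbers $\ve^\pm_\mu(p,r)$ by
\[
n_-\bigl(D_\mu(p,r]\bigr)=\varphi_\mu(p,r)-2\ve^+_\mu(p,r),\qquad
n_+\bigl(D_\mu(p,r]\bigr)=\varphi_\mu(p,r)-2\ve^-_\mu(p,r).
\]
By Proposition~\ref{prop:trop}\,(iv), it is enough to prove that
\begin{equation}\label{eq:goal}
\ve^+_\mu(p,r)=\Theta_{\la,\mu}\bigl(\bi(a,p],\bi(b,r]\bigr)
\quad\text{and}\quad
\ve^-_\mu(p,r)=\rho_\mu(p)
\end{equation}
for all $(p,r)\in\Omega$. By Proposition~\ref{prop:D}\,(ii), the numbers $\ve^\pm_\mu$ are
additive in $\mu$. They vanish for $\weyl$-invariant $\mu$. Hence
$\ve^\pm_\mu=\sum_j\ang{h_j,\mu}\ve^\pm_j$, where $\ve_j^\pm=\ve^\pm_{\varpi_j}$.
The right hand sides in \eqref{eq:goal} have the same property. So it suffices to prove
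\eqref{eq:goal} for fundamental weights $\mu$.

\smallskip\noindent
\emph{Step 1: the boundary.} We check \eqref{eq:goal} when $p=a$, $r=b$ or $p=r$.

Assume $p=a$. Then $(a,b]\subset(a,r]$, and Proposition~\ref{prop:D}\,(iii) gives
\[
n_\pm\bigl(D_\mu(a,r]\bigr)=-(w_a\mu+w_r\mu,\;w_b\la-w_a\la).
\]
This equals $\varphi_\mu(a,r)$, because $(w_a\la,w_a\mu)=(\la,\mu)$.

Assume $r=b$. Then $(p,b]\subset(a,b]$, and the same proposition gives
\[
n_\pm\bigl(D_\mu(p,b]\bigr)=(w_a\la+w_b\la,\;w_b\mu-w_p\mu).
\]
This equals $\varphi_\mu(p,b)$, because $(w_b\la,w_b\mu)=(\la,\mu)$.

Thus $\ve_\mu^\pm(p,r)=0$ in these two cases. The right hand sides in \eqref{eq:goal} are also
zero, since one of the two sequences is empty and $p\le b$.

Assume $p=r$, so that $p\ge b$. Then $D_\mu(p,p]=1$ and $\varphi_\mu(p,p)=2\rho_\mu(p)$.
Hence $\ve^\pm_\mu(p,p)=\rho_\mu(p)$. On the other hand, $\bi(b,p]$ is a reduced sequence of
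$w_b^{-1}w_p$, and it is a subsequence of $\bi(a,p]$. By Lemma~\ref{lem:nested}, the overlap in
\eqref{eq:goal} is $(\la,\mu-w_b^{-1}w_p\mu)=\rho_\mu(p)$.

\smallskip\noindent
\emph{Step 2: the recursion.} Let $(p,r)$ be one of the remaining points of $\Omega$, that is,
$a<p<r$ and $b<r$. Then $(p-1,r)$, $(p,r-1)$ and $(p-1,r-1)$ belong to $\Omega$.
Since $s_l\varpi_j=\varpi_j$ for $l\ne j$, we have
\begin{equation}\label{eq:rec0}
\ve^\pm_j(p,r)=\ve^\pm_j(p-1,r)\ \text{ if } i_p\ne j,\qquad
\ve^\pm_j(p,r)=\ve^\pm_j(p,r-1)\ \text{ if } i_r\ne j.
\end{equation}

Assume that $i_p=i_r=j$. Then $w_p\varpi_j+w_{p-1}\varpi_j=w_{p-1}\zeta_j$, and the same holds
for $r$. Together with $2\varpi_j=\zeta_j+\al_j$, this gives
\begin{align*}
\varphi_j(p,r)+\varphi_j(p-1,r-1)
&=\varphi_j(p-1,r)+\varphi_j(p,r-1)\\
&=\varphi_{\zeta_j}(p-1,r-1)+2(\la,\al_j).
\end{align*}
All the minors in the $T$-system of Proposition~\ref{prop:D}\,(iv) belong to $\cK^+$.
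Apply $n_-$ to it, and use Proposition~\ref{prop:trop}\,(i)--(iii). We obtain
\begin{equation}\label{eq:rec}
\begin{aligned}
&\ve^+_j(p,r)+\ve^+_j(p-1,r-1)\\
&\quad=\max\Bigl\{\ve^+_j(p-1,r)+\ve^+_j(p,r-1),\
(\la,\al_j)-\sum_{l\ne j}c_{l,j}\,\ve^+_l(p-1,r-1)\Bigr\}.
\end{aligned}
\end{equation}
Applying $n_+$ instead, we obtain the same relation for $\ve^-$, with $\min$ in place of
$\max$. By induction on $p+r$, these relations and the boundary values determine $\ve^\pm$ on
$\Omega$. It remains to check that the right hand sides in \eqref{eq:goal} satisfy the same
relations.

\smallskip\noindent
\emph{Step 3: the solutions.} The function $\Theta_j\bigl(\bi(a,p],\bi(b,r]\bigr)$ satisfies
\eqref{eq:rec0} and \eqref{eq:rec} by Theorem~\ref{thm:rule}\,(ii) and (iii).

The function $\rho_j(p)$ clearly satisfies \eqref{eq:rec0}. It does not depend on $r$, so the
$\min$-version of \eqref{eq:rec} reduces to the inequality
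\[
\rho_j(p)+\rho_j(p-1)\le(\la,\al_j)+\rho_{\zeta_j}(p-1)\qquad\text{for } i_p=j.
\]
If $p\le b$, it reads $0\le(\la,\al_j)$, which holds since $\la$ is dominant. If $p>b$, both
sides are equal to $2(\la,\varpi_j)-(w_b\la,w_{p-1}\zeta_j)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{A closed formula}

\begin{corollary}\label{cor:closed}
In the situation of {\rm Theorem~\ref{thm:box}}, we have
\begin{equation}\label{eq:closed}
\de(M,N)\le\bigl(w_b\la,\;w_{\max(b,a')}\mu\bigr)
-\max\bigl\{(w_a\la,w_{a'}\mu),\ (w_b\la,w_{b'}\mu)\bigr\}.
\end{equation}
Equality holds if one of the modules $V_{\bi(a,a']}(\mu)$ and $V_{\bi(b,b']}(\mu)$ contains the
other. This is the case in each of the following situations:
\begin{enumerate}[\rm(a)]
\item the elements $w_a^{-1}w_{a'}$ and $w_b^{-1}w_{b'}$ are comparable in the Bruhat order,
\item the sequence $\bi$ is periodic, and its period divides $b-a$.
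\end{enumerate}
\end{corollary}

\begin{proof}
Both $\bi(a,a']$ and $\bi(b,b']$ are reduced. Applying Lemma~\ref{lem:nested} to each of them,
we get
\[
\Theta\le(\la,\mu)-\max\bigl\{(w_a\la,w_{a'}\mu),\ (w_b\la,w_{b'}\mu)\bigr\},
\]
with equality if one Demazure module contains the other. Since
$\rho_\mu(a')=(\la,\mu)-(w_b\la,w_{\max(b,a')}\mu)$, the first two assertions follow from
Theorem~\ref{thm:box}. In case (a), one of the two sequences contains, as a subsequence, a
reduced sequence of the element represented by the other. In case (b), one of the two
sequences is an initial segment of the other.
\end{proof}

\begin{example}
We take all $d_i=1$.
\begin{enumerate}[\rm(1)]
\item Let $\cm$ be of type $A_2$ and $\bi=(1,2,1)$. The modules $\sM_{\varpi_1}(0,1]$ and
$\sM_{\varpi_1}(1,3]$ are the one-dimensional modules of weights $-\al_1$ and $-\al_2$.
Theorem~\ref{thm:box} gives $\de=\Theta_{\varpi_1,\varpi_1}\bigl((1),(2,1)\bigr)=1$.
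\item The inequality \eqref{eq:closed} can be strict. Let $\cm$ be of type $A_3^{(1)}$, with
$I=\Z/4\Z$, and let $\bi=(0,1,2,0,3,2)$. Take $M=\sM_{\varpi_0}(0,3]$ and
$N=\sM_{\varpi_2}(3,6]$. The right hand side of \eqref{eq:closed} is $1$.
The only common weights of $V_{(0,1,2)}(\varpi_2)$ and $V_{(0,3,2)}(\varpi_2)$ are $\varpi_2$
and $\varpi_2-\al_2$. Hence $\de(M,N)=0$.
\end{enumerate}
\end{example}

\section{Kirillov--Reshetikhin modules and the $t$-quantized Cartan matrix}

In this section, we apply Theorem~\ref{thm:box} to adapted sequences. We first express $\de$
by a Coxeter element. Then we identify the result with coefficients of $\tC(t)$.

\subsection{Adapted sequences}
The Dynkin diagram of $\cm$ is the graph on $I$ with one edge between $i$ and $j$ whenever
$c_{i,j}<0$. Let $Q$ be an acyclic orientation of it. We number $I=\{1,\dots,n\}$ so that
$i<j$ for each arrow $i\to j$, and we set
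\[
\bc=(1,2,\dots,n),\qquad\tau=s_1s_2\cdots s_n .
\]
Let $s_iQ$ be obtained from $Q$ by reversing the arrows at $i$. A sequence $\bi$ is
\emph{$Q$-adapted} if $i_k$ is a source of $s_{i_{k-1}}\cdots s_{i_1}Q$ for every $k$.

Fix a finite reduced $Q$-adapted sequence $\bi$. Let $m_j$ be the number of occurrences of $j$
in $\bi$. For $r\ge1$, let $\bc_r$ be the subsequence of $\bc$ formed by the letters $j$ with
$m_j\ge r$.

\begin{lemma}\label{lem:sort}\hfill
\begin{enumerate}[\rm(i)]
\item The sequence $\bi$ is commutation equivalent to $\bc_1\bc_2\bc_3\cdots$.
\item Let $0\le r\le r'\le m_j$, and let $w\in\weyl$ be the element represented by
$\bc_{r+1}\cdots\bc_{r'}$. Then
\[
w\varpi_j=\tau^{r'-r}\varpi_j\quad\text{and}\quad
V_{\bc_{r+1}\cdots\bc_{r'}}(\varpi_j)=V_{\bc^{r'-r}}(\varpi_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $i\to j$ be an arrow of $Q$. Since $\bi$ is adapted, the letters $i$ and $j$ alternate
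in $\bi$, starting with $i$. In particular,
\begin{equation}\label{eq:m}
m_j\le m_i\le m_j+1\qquad\text{if } i\to j .
\end{equation}
By \eqref{eq:m}, these letters alternate in the same way in $\bc_1\bc_2\cdots$. So the two
sequences have the same letters, and any two adjacent vertices occur in the same order in both.
Hence they are commutation equivalent.

\smallskip\noindent
(ii) The sequence $\bc^{r'-r}$ is obtained from $\bc_{r+1}\cdots\bc_{r'}$ by inserting in each
$\bc_s$ the letters $l$ with $m_l<s$. None of these letters is $j$, since $r'\le m_j$.

Let $l$ be inserted in $\bc_s$, and let $l'$ be adjacent to $l$. If $l\to l'$, then
$m_{l'}<s$ by \eqref{eq:m}. If $l'\to l$, then $m_{l'}\le s$ and $l'<l$. In both cases, no
original occurrence of $l'$ lies to the right of the inserted letter $l$.
Hence the inserted letters can be moved to the right end by commutations.
The assertion follows, because $s_l\varpi_j=\varpi_j$ and $f_lu_{\varpi_j}=0$ for $l\ne j$.
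\end{proof}

\begin{definition}
For $i\in I$, $m\ge0$ and $k\ge1$ with $m+k\le m_i$, the \emph{KR module} is
\[
\sK(i;m,k):=\sM(\tau^{m+k}\varpi_i,\tau^m\varpi_i).
\]
\end{definition}

By Lemma~\ref{lem:sort}, it is the box module of $\bi$ whose interval contains the occurrences
of $i$ from the $(m+1)$-th to the $(m+k)$-th.

\begin{remark}
If $\cm$ is indecomposable and not of finite type, then $\bc^r$ is reduced for all $r$
(see \cite{Sp09}). In that case $\sK(i;m,k)$ is defined for all $m\ge0$ and $k\ge1$.
\end{remark}

\subsection{The formula by a Coxeter element}
We set $\ga_j=(1-\tau)\varpi_j=s_1\cdots s_{j-1}\al_j$, and
\[
\kappa_{i,j}(e):=\delta(e\ge1)\,(\varpi_i,\tau^{e-1}\ga_j)\qquad\text{for } e\in\Z .
\]

\begin{theorem}\label{thm:KR}
For any two KR modules $M=\sK(i;m,k)$ and $N=\sK(j;m',\ell)$, we have
\begin{equation}\label{eq:KR}
\de(M,N)=\sum_{r=1}^{\min(k,\ell)}
\Bigl(\kappa_{i,j}(m'-m-k+r)+\kappa_{j,i}(m-m'-\ell+r)\Bigr).
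\end{equation}
All the terms of this sum are non-negative.
\end{theorem}

\begin{proof}
Both sides are symmetric in $M$ and $N$, so we may assume $m\le m'$. Then the terms
$\kappa_{j,i}$ vanish. By Lemma~\ref{lem:sort}\,(i), we may also assume
$\bi=\bc_1\bc_2\cdots$. Let $N_r$ be the length of $\bc_1\cdots\bc_r$, and set
\[
a=N_m,\qquad b=N_{m+k},\qquad a'=N_{m'},\qquad b'=N_{m'+\ell}.
\]
By Lemma~\ref{lem:sort}\,(ii), we have $w_{N_r}\varpi_l=\tau^r\varpi_l$ for $r\le m_l$.
Hence $M=\sM_{\varpi_i}(a,b]$ and $N=\sM_{\varpi_j}(a',b']$.

If $m'+\ell\le m+k$, then $\de(M,N)=0$ by \eqref{eq:nested}. The terms $\kappa_{i,j}$ in
\eqref{eq:KR} vanish too, since their arguments are non-positive.

Assume now $m'+\ell>m+k$. Set $G(e)=\sum_{e'\le e}\kappa_{i,j}(e')$. Then $G(e)=0$ for
$e\le0$, and
\[
G(e)=(\varpi_i,\varpi_j-\tau^e\varpi_j)\qquad\text{for } e\ge0 .
\]
Put $e_1=m'-m$ and $e_2=m'+\ell-m-k$. By the $\weyl$-invariance of the form, we have
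\begin{gather*}
(\varpi_i,\varpi_j-w_a^{-1}w_{a'}\varpi_j)=G(e_1),\qquad
(\varpi_i,\varpi_j-w_b^{-1}w_{b'}\varpi_j)=G(e_2),\\
\rho_j(a')=G(m'-m-k).
\end{gather*}
By Lemma~\ref{lem:sort}\,(ii), we also have
\[
V_{\bi(a,a']}(\varpi_j)=V_{\bc^{e_1}}(\varpi_j)\quad\text{and}\quad
V_{\bi(b,b']}(\varpi_j)=V_{\bc^{e_2}}(\varpi_j).
\]
The module with the smaller exponent is contained in the other. Hence
Lemma~\ref{lem:nested} and Theorem~\ref{thm:box} give
\[
\de(M,N)=G\bigl(\min(e_1,e_2)\bigr)-G(m'-m-k).
\]
Since $\min(e_1,e_2)=m'-m-k+\min(k,\ell)$, this is \eqref{eq:KR}.

Finally, each argument $e$ of $\kappa_{i,j}$ in \eqref{eq:KR} satisfies $e\le m'\le m_j$.
If $e\ge1$, let $p$ be the position of the $e$-th occurrence of $j$ in $\bi$. Then
$\tau^{e-1}\ga_j=w_{p-1}\varpi_j-w_p\varpi_j=w_{p-1}\al_j$. This is a positive root, since
$\bi$ is reduced. Hence $\kappa_{i,j}(e)\ge0$.
\end{proof}

\subsection{The inverse of the deformed Cartan matrix}
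Let $\cm_Q(z)$ be the $I\times I$ matrix with entries
\[
\cm_Q(z)_{l,j}=\begin{cases}1+z&\text{if } l=j,\\ c_{l,j}&\text{if } l<j,\\
z\,c_{l,j}&\text{if } l>j.\end{cases}
\]
In finite type, the next proposition is equivalent to the formula for $\tC(t)$ in
\cite{HL15,KO23}, and we prove it by the same additive property of the roots $\tau^e\ga_j$.
Inverses of deformed Cartan matrices of general type are studied in \cite{FM23}.

\begin{proposition}\label{prop:inv}
The expansion of $\sD\,\cm_Q(z)^{-1}$ at $z=0$ is given by
\[
\bigl(\sD\,\cm_Q(z)^{-1}\bigr)_{i,j}=\sum_{e\ge1}\kappa_{i,j}(e)\,z^{e-1}.
\]
\end{proposition}

\begin{proof}
Fix $j$ and set $w=s_1\cdots s_{j-1}$. Summing the identities
$s_1\cdots s_{l-1}(1-s_l)\al_j=c_{l,j}\ga_l$ over $l<j$, we obtain
\begin{equation}\label{eq:init}
\ga_j+\sum_{l<j}c_{l,j}\ga_l=\al_j .
\end{equation}
Next, we have $w\zeta_j=\varpi_j+\tau\varpi_j$. Moreover $w\varpi_l=\tau\varpi_l$ for $l<j$,
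and $w\varpi_l=\varpi_l$ for $l>j$. The weight $\zeta_j+\sum_{l\ne j}c_{l,j}\varpi_l$ is
$\weyl$-invariant, so it is killed by $(1-\tau)w$. Therefore
\begin{equation}\label{eq:add}
\ga_j+\tau\ga_j+\sum_{l<j}c_{l,j}\tau\ga_l+\sum_{l>j}c_{l,j}\ga_l=0 .
\end{equation}

Set $K_{i,l}(z)=\sum_{e\ge1}\kappa_{i,l}(e)z^{e-1}$, and consider the series
$\sum_lK_{i,l}(z)\,\cm_Q(z)_{l,j}$. By \eqref{eq:init}, its constant term is
$(\varpi_i,\al_j)=d_i\,\delta(i=j)$. For $e\ge1$, its coefficient at $z^e$ is the pairing of
$\tau^{1-e}\varpi_i$ with the left hand side of \eqref{eq:add}, which is zero.
Hence $K(z)\,\cm_Q(z)=\sD$.
\end{proof}

\subsection{Quivers with a height function}\label{subsec:height}
Assume now that $Q$ has a \emph{height function}, that is, a map $\xi\colon I\to\Z$ with
$\xi_i=\xi_j+1$ for each arrow $i\to j$. We give the $r$-th occurrence of $i$ in $\bi$ the
coordinate $\xi_i-2(r-1)$. We label a KR module by the midpoint of the coordinates which it
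covers:
\[
\sK^{(i)}_{k,p}:=\sK(i;m,k),\qquad\text{where } p=\xi_i-2m-k+1 .
\]

\begin{theorem}\label{thm:KRt}
For any two KR modules, we have
\[
\de\bigl(\sK^{(i)}_{k,p},\sK^{(j)}_{\ell,s}\bigr)
=\sum_{r=1}^{\min(k,\ell)}\tc_{i,j}\bigl(|p-s|-k-\ell+2r-1\bigr).
\]
Equivalently, this number is the coefficient of $t^{|p-s|}$ in
\[
t^{\max(k,\ell)}\;\frac{t^{\min(k,\ell)}-t^{-\min(k,\ell)}}{t-t^{-1}}\;\tC_{i,j}(t).
\]
\end{theorem}

\begin{proof}
Let $T=\mathrm{diag}(t^{\xi_i})$. Comparing entries, we find
$\cm_Q(t^2)=t\,T^{-1}\cm(t)\,T$. Hence Proposition~\ref{prop:inv} gives
\[
\kappa_{i,j}(e)=\tc_{i,j}(2e-1+\xi_i-\xi_j)\qquad\text{for all } e\in\Z .
\]
Write $p=\xi_i-2m-k+1$ and $s=\xi_j-2m'-\ell+1$. Then
\begin{align*}
\kappa_{i,j}(m'-m-k+r)&=\tc_{i,j}(p-s-k-\ell+2r-1),\\
\kappa_{j,i}(m-m'-\ell+r)&=\tc_{j,i}(s-p-k-\ell+2r-1).
\end{align*}
For $r\le\min(k,\ell)$, the first number vanishes if $p\le s$, and the second vanishes if
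$s\le p$. The matrix $\tC(t)$ is symmetric, because its inverse $\cm(t)\sD^{-1}$ is symmetric.
Thus the assertion follows from Theorem~\ref{thm:KR}.
\end{proof}

The second form of the formula is the one obtained in \cite{Oh26} for finite types.
The terms of the sum are non-negative by Theorem~\ref{thm:KR}. Hence
Proposition~\ref{prop:R}\,(ii) gives the following criterion.

\begin{corollary}
The module $\sK^{(i)}_{k,p}\circ\sK^{(j)}_{\ell,s}$ is simple if and only if
\[
\tc_{i,j}\bigl(|p-s|-k-\ell+2r-1\bigr)=0\qquad\text{for all } 1\le r\le\min(k,\ell).
\]
\end{corollary}

\begin{example}
Let $\cm=\left(\begin{smallmatrix}2&-3\\-2&2\end{smallmatrix}\right)$ with $(d_1,d_2)=(2,3)$
and $(\xi_1,\xi_2)=(1,0)$. This matrix is of hyperbolic type. We have
\[
\tC(t)=\frac1{1-4t^2+t^4}
\begin{pmatrix}2(t+t^3)&6t^2\\ 6t^2&3(t+t^3)\end{pmatrix},
\]
and so $\tC_{1,2}(t)=6t^2+24t^4+90t^6+336t^8+\cdots$. Consider
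\[
\sK^{(1)}_{2,0}=\sM(\tau^2\varpi_1,\varpi_1)\quad\text{and}\quad
\sK^{(2)}_{2,-7}=\sM(\tau^5\varpi_2,\tau^3\varpi_2).
\]
Theorem~\ref{thm:KRt} gives
$\de\bigl(\sK^{(1)}_{2,0},\sK^{(2)}_{2,-7}\bigr)=\tc_{1,2}(4)+\tc_{1,2}(6)=114$.
\end{example}

\begin{thebibliography}{KKKO18}

\bibitem[BZ05]{BZ05} A.~Berenstein and A.~Zelevinsky,
\emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005).

\bibitem[Cao23]{Cao23} P.~Cao,
\emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[FZ99]{FZ99} S.~Fomin and A.~Zelevinsky,
\emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[Fuj22]{Fuj22} R.~Fujita,
\emph{Graded quiver varieties and singularities of normalized $R$-matrices for fundamental
modules}, Selecta Math. (N.S.) \textbf{28} (2022).

\bibitem[FM23]{FM23} R.~Fujita and K.~Murakami,
\emph{Deformed Cartan matrices and generalized preprojective algebras II: general type},
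Math. Z. \textbf{305} (2023).

\bibitem[GLS13]{GLS13} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer,
\emph{Cluster structures on quantum coordinate rings}, Selecta Math. (N.S.) \textbf{19} (2013).

\bibitem[HL15]{HL15} D.~Hernandez and B.~Leclerc,
\emph{Quantum Grothendieck rings and derived Hall algebras},
J. Reine Angew. Math. \textbf{701} (2015).

\bibitem[KKKO18]{KKKO18} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh,
\emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[KK19]{KK19} M.~Kashiwara and M.~Kim,
\emph{Laurent phenomenon and simple modules of quiver Hecke algebras},
Compos. Math. \textbf{155} (2019).

\bibitem[KKOP18]{KKOP18} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park,
\emph{Monoidal categories associated with strata of flag manifolds},
Adv. Math. \textbf{328} (2018).

\bibitem[KKOP21]{KKOP21} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park,
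\emph{Localizations for quiver Hecke algebras}, Pure Appl. Math. Q. \textbf{17} (2021).

\bibitem[KKOP24]{KKOP24} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park,
\emph{Laurent family of simple modules over quiver Hecke algebras},
Compos. Math. \textbf{160} (2024).

\bibitem[KO23]{KO23} M.~Kashiwara and S.-j.~Oh,
\emph{The $(q,t)$-Cartan matrix specialized at $q=1$ and its applications},
Math. Z. \textbf{303} (2023).

\bibitem[KO24]{KO24} M.~Kashiwara and S.-j.~Oh,
\emph{$t$-quantized Cartan matrix and $R$-matrices for cuspidal modules over quiver Hecke
algebras}, Adv. Math. \textbf{441} (2024).

\bibitem[KP18]{KP18} M.~Kashiwara and E.~Park,
\emph{Affinizations and $R$-matrices for quiver Hecke algebras},
J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[KL09]{KL09} M.~Khovanov and A.~Lauda,
\emph{A diagrammatic approach to categorification of quantum groups I},
Represent. Theory \textbf{13} (2009).

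\bibitem[KL11]{KL11} M.~Khovanov and A.~Lauda,
\emph{A diagrammatic approach to categorification of quantum groups II},
Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[Kum02]{Kum02} S.~Kumar,
\emph{Kac--Moody groups, their flag varieties and representation theory},
Progr. Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem[Oh26]{Oh26} S.-j.~Oh,
\emph{Folding of $\de$-invariants via $F$-invariants with applications to quiver Hecke
KR-modules}, arXiv:2611.20611.

\bibitem[R08]{R08} R.~Rouquier,
\emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Sp09]{Sp09} D.~Speyer,
\emph{Powers of Coxeter elements in infinite groups are reduced},
Proc. Amer. Math. Soc. \textbf{137} (2009).

\end{thebibliography}

\end{document}
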